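\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\colim}{colim}
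\newcommand{\Prj}{\mathrm{Pr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Fiberwise Criterion for the Rigidity of RC-Invariant Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke proved that RC-invariant functors are rigid along rationally connected fibrations between complex varieties of klt type. We determine exactly which projective morphisms have this property after every base change, for arbitrary singularities and over any field of characteristic zero. They are those for which the category of rationally connected varieties mapping to each fiber is contractible. The proof computes the universal RC-invariant functor. We also extend rigidity to log canonical Fano contractions, and we prove Burke's conjecture on the rigidity of $RCH_0\otimes\QQ$ along fibrations with $CH_0$-trivial fibers.
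\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
{\bf Rigidity.}
The fundamental group, the group of zero-cycles and the cohomology of the structure sheaf of a smooth complex variety are unchanged by fibrations with rationally connected fibers. Burke \cite{Bur26a} studies such invariants, together with the dual complex, as \emph{RC-invariant functors}. We first recall this notion in the form used here.

Let $k$ be a field of characteristic zero. Schemes are quasi-projective over $k$, or over an extension of $k$ when so indicated, and a variety is an integral scheme. Rational connectedness is always meant geometrically. An \emph{RC-fibration} is a dominant projective morphism of varieties with rationally connected generic fiber; birational morphisms are allowed. An \emph{RC-functor} is a functor $G$ from $k$-schemes to a cocomplete $\infty$-category which takes $\emptyset$ to the initial object, abstract blow-up squares to pushouts, and RC-fibrations between smooth varieties to equivalences. For $k=\CC$, these are the extensions $G=RF$ of \cite{Bur26a}, whose main theorem is the following.

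\begin{intro-theorem}[\cite{Bur26a}]\label{intro burke}
Let $f:Y\to X$ be an RC-fibration between complex varieties of klt type. Then $G(f^{-1}(Z))\to G(Z)$ is an equivalence for all RC-functors $G$ and all closed $Z\subset X$.
\end{intro-theorem}

Neither the hypothesis on the singularities nor the one on the generic fiber is necessary. We replace both by a condition that is necessary and sufficient. For a field $K$, let $\RC_K$ be the category of smooth projective rationally connected $K$-varieties, with all $K$-morphisms. For a $K$-scheme $W$, let
\[
\cR_K(W):=\big|\,\RC_K/W\,\big|
\]
be the classifying space of the category of morphisms $V\to W$ with $V\in\RC_K$. We think of it as the space of rationally connected points of $W$. Our main theorem is the following criterion.

\begin{intro-theorem}\label{intro main}
For any projective morphism $f:Y\to X$ of $k$-schemes, the following are equivalent.
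\begin{enumerate}
\item $G(Y\times_XT)\to G(T)$ is an equivalence for all RC-functors $G$ and all morphisms $T\to X$.
\item The conclusion of Theorem \ref{intro burke} holds for $f\times\mathrm{id}_{\PP^m}$, for all $m\ge0$.
\item $\cR_K(Y_x)$ is contractible for all fields $K\supset k$ and all $x\in X(K)$.
\end{enumerate}
Moreover, it is enough to check \textup{(3)} at finitely many points $x$, namely those given by the function fields of the components of hyperresolutions of $X$ and $Y$.
\end{intro-theorem}

We call such a morphism \emph{universally rigid}. The hypotheses of Theorem \ref{intro burke} are stable under products with $\PP^m$, so universal rigidity is what that theorem asserts. Example \ref{exmp A5} shows that the closed fibers alone do not detect it, even over $\CC$. Non-closed fields are therefore unavoidable, and we need Theorem \ref{intro burke} over them.

\begin{intro-theorem}\label{intro klt}
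Let $f:Y\to X$ be an RC-fibration between varieties of klt type over any field $k$ of characteristic zero. Then $f$ is universally rigid. In particular, $\cR_K(Y_x)$ is contractible for all $K\supset k$ and $x\in X(K)$.
\end{intro-theorem}

The non-emptiness of $\cR_K(Y_x)$ is the theorem of Hogadi and Xu \cite{HX09} that each fiber contains a rationally connected subvariety. Its connectedness for $K=k=\CC$ is the rational chain connectedness of fibers proved in \cite{HM07,Bur26a}. Theorem \ref{intro klt} says that the subvariety of Hogadi and Xu is unique up to a contractible space of choices.

\smallskip\noindent
{\bf The universal RC-functor.}
Kahn and Sujatha \cite{KS15} showed that, once birational morphisms are inverted, the set of maps from $T$ to a smooth proper variety $W$ becomes $W(k(T))/R$; see also \cite{CK23}. Theorem \ref{intro main} rests on an analogue for RC-fibrations which determines the whole mapping space. For a scheme $S$, let $\Sm_S$ be the category of varieties that are smooth over $k$ and projective over $S$. Let $\cB_S$ be its $\infty$-categorical localization at the RC-fibrations.

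\begin{intro-theorem}\label{intro universal}
For $T,W\in\Sm_S$ and $K=k(T)$, there is an equivalence
\[
\Map_{\cB_S}(T,W)\simeq\cR_K\big(W\times_S\Spec K\big).
\]
Moreover, $G(S)\simeq\colim_{T\in\Sm_S}G(T)$ for every RC-functor $G$.
\end{intro-theorem}

For instance, the generalized dual complex of any scheme $S$ is the classifying space of $\Sm_S$.

\smallskip\noindent
{\bf Arbitrary singularities.}
The criterion applies well outside the klt setting. In the next statement, a contraction is a projective morphism with $f_*\mathscr O_Y=\mathscr O_X$, and $\Delta$ is any effective $\QQ$-divisor with $K_Y+\Delta$ $\QQ$-Cartier.

\begin{intro-theorem}\label{intro nonklt}
Let $(Y,\Delta)$ be a pair over $\CC$ and $f:Y\to X$ a contraction. Assume one of the following:
\begin{enumerate}
\item $-(K_Y+\Delta)$ is $f$-nef and $f$-big, and $N=\Nklt(Y,\Delta)$; or
\item $-(K_Y+\Delta)$ is $f$-ample, and $N=\Nlc(Y,\Delta)$.
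\end{enumerate}
Then $f$ is universally rigid over $X\setminus f(N)$, and for all RC-functors $G$ and all closed $Z\subset f(N)$,
\[
G\big(N\cap f^{-1}(Z)\big)\simeq G\big(f^{-1}(Z)\big).
\]
In particular, if $(Y,\Delta)$ is lc and $-(K_Y+\Delta)$ is $f$-ample, then $f$ is universally rigid.
\end{intro-theorem}

In the last assertion, neither $X$ nor $Y$ need be of klt type, and the generic fiber need not be rationally connected. For $\pi_0$, case (1) is the Koll\'ar--Shokurov connectedness theorem. The closest earlier results concern single invariants: rational chain connectedness modulo $N$ \cite{HM07}, \cite[Theorem 1.14]{Fuj21}, simple connectedness of lc Fano pairs \cite{FL17}, and dual complexes of non-klt loci \cite{Nak,FS20}. Bigness cannot be dropped in (1), as $(\PP^1,0+\infty)$ shows. Ampleness cannot be weakened to nef and big in (2), as the blow-up of the vertex of a cone over an elliptic curve shows.

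\smallskip\noindent
{\bf Zero-cycles.}
With rational coefficients, the hypothesis on the fibers can be weakened further. Let $RCH_0$ be the complex obtained by applying $CH_0$ to a hyperresolution.

\begin{intro-theorem}\label{intro chow}
Let $f:Y\to X$ be a dominant projective morphism between complex varieties of klt type whose very general fiber $F$ has $CH_0(F)\simeq\mathbb Z$. Then for all closed $Z\subset X$,
\[
RCH_0\big(f^{-1}(Z)\big)_\QQ\simeq RCH_0(Z)_\QQ .
\]
The same holds for every RC-functor with values in complexes of $\QQ$-vector spaces that commutes with finite quotients.
\end{intro-theorem}

The first assertion is \cite[Conjecture G]{Bur26b}. That paper proves the statement on $H_0$ and leaves the conjecture open even for smooth $X$ and $Y$.

\smallskip\noindent
{\bf Methods.}
The minimal model programs in \S\ref{subsection klt} follow the plan of \cite{Bur26a}, which builds on \cite{HX09,dFKX}. We give the argument in full because we need it over non-closed fields and for an a priori different class of functors. The main new step is Proposition \ref{prop kan}, which feeds klt rigidity back into itself to gain one degree of connectivity at a time. We use resolution of singularities and vanishing theorems throughout, and prove nothing in positive characteristic.

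\section{Preliminaries}

\subsection{Rational connectedness}

We use the following results without further comment. In a smooth projective family, the locus of rationally connected fibers is open and closed \cite{KMM92}. A composition of RC-fibrations is an RC-fibration \cite{GHS03}. A projective klt log Fano variety over an algebraically closed field is rationally connected \cite{Zha06}. We also need the following theorem.

\begin{theorem}[\cite{HM07}]\label{thm hm}
Over an algebraically closed field, the fibers of a projective birational morphism onto a variety of klt type are rationally chain connected. A rationally chain connected projective variety of klt type is rationally connected.
\end{theorem}

\subsection{Singularities of pairs and MMP}

Our terminology is that of \cite{KM98,Kol13}. Irreducibility, $\QQ$-factoriality and extremal rays refer to the ground field. A normal variety $X$ is of \emph{klt type} if $(X,\Delta)$ is klt for some $\Delta$. An lc center of a pair is, by convention, a proper subvariety not contained in the non-lc locus.

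\begin{theorem}[\cite{BCHM}; \cite{LM22} for arbitrary $k$]\label{thm mmp}
Let $(Y,\Gamma)$ be a $\QQ$-factorial klt pair, projective over $X$. Suppose that $\Gamma$ is big over $X$, which is automatic if $Y\to X$ is birational, or that $K_Y+\Gamma$ is not pseudo-effective over $X$. Then some $(K_Y+\Gamma)$-MMP over $X$ ends with a minimal model or a Mori fiber space.
\end{theorem}

If $(Y,\Gamma')$ is dlt and $K_Y+\Gamma'\equiv_Xc(K_Y+\Gamma)$ with $c>0$, this is also an MMP for $(Y,\Gamma')$, and that pair stays dlt.

\begin{lemma}[{\cite[Lemma 3.39]{KM98}}]\label{lem negativity}
Let $h:Y\to X$ be a contraction of normal varieties and $F$ a $\QQ$-Cartier divisor with $-F$ $h$-nef. If $h$ is birational and $h_*F\ge0$, then $F\ge0$. For any $h$, if $F\ge0$, then $\Supp F$ is a union of fibers.
\end{lemma}

The proof of the second assertion uses only that the fibers are connected.

The lc centers of a dlt pair $(Y,\Gamma)$ are the irreducible components of intersections of components of $\lfloor\Gamma\rfloor$. Each is normal and becomes a dlt pair by adjunction \cite[Theorems 4.16 and 4.19]{Kol13}. A dlt pair can be perturbed to a klt pair, keeping $-(K_Y+\Gamma)$ relatively ample if it was so \cite[Proposition 2.43]{KM98}.

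\begin{theorem}\label{thm fano}
Let $(Y,\Delta)$ be a pair and $h:Y\to V$ a contraction with $-(K_Y+\Delta)$ $h$-ample.
\begin{enumerate}
\item Let $N$ be the union of $\Nlc(Y,\Delta)$ with some lc centers. Then $\mathscr O_V\to h_*\mathscr O_N$ is surjective, for a scheme structure on $N$ that is reduced away from $\Nlc(Y,\Delta)$. In particular, $N\to h(N)$ has geometrically connected fibers.
\item If $(Y,\Delta)$ is klt, then $V$ is of klt type and $h$ is an RC-fibration.
\end{enumerate}
\end{theorem}

For $k=\bar k$, part (1) is the Ambro--Fujino vanishing theorem \cite[Theorem 6.3.5]{Fuj17}, and the statement on $V$ in (2) comes from the canonical bundle formula; see \cite{Amb05} and \cite[Theorem 1.10]{Fuj21}. Both descend to any $k$: the first by flat base change, the second by averaging the Galois conjugates of a klt boundary.

Finally, we recall subadjunction. If $W$ is an lc center of $(Y,\Delta)$ or $W=Y$, let $\partial W$ be the union of $W\cap\Nlc(Y,\Delta)$ and the lc centers strictly contained in $W$.

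\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{Fuj21}, \cite{FH21}}]\label{thm subadjunction}
Let $k=\CC$. An lc center not containing $W$ meets $W$ inside $\partial W$. The normalization $\nu:W^\nu\to W$ is an isomorphism outside $\partial W$. For each ample $\QQ$-divisor $H$ on $W^\nu$, there is an effective $\QQ$-divisor $\Delta_W$ with
\[
K_{W^\nu}+\Delta_W\sim_\QQ\nu^*(K_Y+\Delta)+H,\qquad \Nklt(W^\nu,\Delta_W)=\nu^{-1}(\partial W).
\]
\end{theorem}

\subsection{Connected maps}

We write $\Spc$ for the $\infty$-category of spaces and $\cP(\cC)$ for presheaves of spaces on $\cC$. All colimits are homotopy colimits. A map of spaces is \emph{$m$-connected} if its homotopy fibers are $m$-connected. Thus $(-1)$-connected means surjective on $\pi_0$, and every map is $(-2)$-connected.

We need three standard facts \cite[\S5.2.8 and \S6.5.1]{HTT}. First, $m$-connected maps are stable under composition, cobase change and colimits of maps. Second, for a space $B$, fiberwise truncation $\tau_{\le m}:\Spc_{/B}\to\tau_{\le m}(\Spc_{/B})$ preserves colimits and inverts $m$-connected maps, and $A\to B$ is $m$-connected exactly when its truncation is terminal. Third, a map with an $(m-1)$-connected section is $m$-connected.

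\section{RC-invariant functors}

\subsection{Basic properties}

For a scheme $S$, let $\Prj_S$ be the category of projective $S$-schemes. Subscripts denote base change. An \emph{RC-functor over $S$} is a functor on $\Prj_S$ with the three properties listed in the introduction. Every RC-functor restricts to one, as do the proper and relative variants in \cite{Bur26a}.

\begin{definition}
An \emph{RC-square} is a Cartesian square
\begin{equation}\label{eqn square}
\begin{tikzcd}
E\arrow[r]\arrow[d]&Y\arrow[d,"f"]\\
Z\arrow[r]&X
\end{tikzcd}
\end{equation}
in which $Z\to X$ is a closed embedding, $f$ is projective, and over $X\setminus Z$ the morphism $f$ is smooth with rationally connected fibers. It is an \emph{abstract blow-up square} if $f$ is an isomorphism over $X\setminus Z$.

A functor to a cocomplete $\infty$-category is \emph{excisive} if it takes RC-squares to pushouts. A morphism in $\Prj_S$ is a \emph{weak equivalence over $S$} if all excisive functors on $\Prj_S$ invert it. A projective morphism $Y\to X$ is \emph{acyclic} if it is a weak equivalence over $X$.
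\end{definition}

We will see that acyclic means universally rigid. A functor taking abstract blow-up squares to pushouts ignores nilpotents (take $Y=\emptyset$), so we will not keep track of them. It also takes the square of a closed cover $X=X_1\cup X_2$ to a pushout.

RC-squares are stable under base change. Hence so are weak equivalences, including base change to a field-valued point. If $S\to S_0$ is projective, a weak equivalence over $S$ is also one over $S_0$. In particular, acyclic morphisms are stable under base change and composition.

\begin{lemma}\label{lem smooth}
Smooth RC-fibrations are acyclic, and so are projective birational morphisms between smooth varieties.
\end{lemma}

\begin{proof}
For the first claim, take $Z=\emptyset$ in \eqref{eqn square}. It applies to the exceptional divisor of a smooth blow-up, so smooth blow-ups are acyclic. Given a projective birational morphism $Y\to X$ of smooth varieties, Hironaka's theorem provides $Y'\to X'\to Y\to X$ in which $Y'\to Y$ and $X'\to X$ are compositions of smooth blow-ups. A functor inverting these two composites inverts $Y\to X$.
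\end{proof}

\begin{lemma}\label{lem fiberwise}
A projective morphism $f:Y\to X$ is acyclic if and only if $Y_x\to\Spec k(x)$ is acyclic for every scheme-theoretic point $x\in X$.
\end{lemma}

\begin{proof}
Suppose that the fibers are acyclic, and let $G$ be excisive on $\Prj_X$. By Noetherian induction, $Y_Z\to Z$ is acyclic for all closed subsets $Z\subsetneq X$. If $X$ is reducible, we conclude using a closed cover. So let $X$ be integral, with generic point $\eta$. For $W\in\Prj_X$, set
\[
G^\eta(W)=\colim_{Z\subsetneq X}\Big(G(W)\amalg_{G(W_Z)}G(Z)\Big),
\]
a filtered colimit over reduced closed subschemes. This functor is excisive, being a colimit of excisive functors. Since each $G(Y_Z)\to G(Z)$ is an equivalence, $G^\eta(f)$ is identified with $G(f)$.

If $W'\to W$ is an isomorphism over $\eta$, it is an isomorphism outside $W_Z$ for all large $Z$, so $G^\eta$ inverts it. These morphisms admit a calculus of right fractions, by taking fiber products and equalizers. Taking closures of subschemes and of graphs shows that the localization is $\Prj_\eta$. By \cite[\S7]{DK80}, this is also the $\infty$-categorical localization. Thus $G^\eta$ descends to $\Prj_\eta$.

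Every RC-square over $\eta$ extends to one over $X$: extend the morphism, and enlarge the closure of the closed subscheme by the closed locus over which the morphism is not smooth with rationally connected fibers. So $G^\eta$ is excisive on $\Prj_\eta$. It therefore inverts $Y_\eta\to\eta$, and $G(f)$ is an equivalence.
\end{proof}

\subsection{Klt rigidity over an arbitrary field}\label{subsection klt}

\begin{theorem}\label{thm klt}
Every RC-fibration $f:Y\to X$ between varieties of klt type is acyclic.
\end{theorem}

We argue by induction on $n=\dim Y$, over all fields of characteristic zero at once. The case $n=0$ is trivial. For the rest of this subsection, we assume the theorem in dimension $<n$.

\begin{lemma}\label{lem centers}
Let $(Y,\Gamma)$ be a dlt pair of dimension $\le n$, and $h:Y\to V$ a contraction with $-(K_Y+\Gamma)$ $h$-ample. If $N$ is a union of lc centers, then $N\to h(N)$ is acyclic. If $N$ is irreducible, then $h(N)$ is of klt type.
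\end{lemma}

\begin{proof}
Let $N$ be irreducible. By Theorem \ref{thm fano}(1), $N\to h(N)$ is a contraction. By adjunction, perturbation and Theorem \ref{thm fano}(2), it is an RC-fibration between varieties of klt type. It is acyclic because $\dim N<n$.

In general, we induct on the number of lc centers in $N$. Write $N=N_1\cup N_2$ with $N_1$ and $N_2$ smaller unions of lc centers. Then $N_1\cap N_2$ is also such a union. The fibers of $N\to h(N)$ are connected, so $h(N_1\cap N_2)=h(N_1)\cap h(N_2)$. We conclude by comparing the pushout squares of the two closed covers.
\end{proof}

\begin{proposition}\label{prop birational}
Every resolution $f:Y\to X$ of an $n$-dimensional variety of klt type is acyclic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem smooth}, the statement does not depend on the resolution.

\emph{The $\QQ$-factorial case.} Here $(X,0)$ is klt. Let $f$ be a log resolution with reduced exceptional divisor $E$. Then $K_Y+E=f^*K_X+A$, with $A\ge0$ and $\Supp A=E$. For small $\epsilon>0$, the pair $(Y,E-\epsilon A)$ is klt, and Theorem \ref{thm mmp} gives an MMP over $X$ through dlt pairs $(Y_i,E_i)$. On the last model, $A$ is nef and exceptional, hence zero by Lemma \ref{lem negativity}. That model is small over the $\QQ$-factorial variety $X$, so it equals $X$.

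Let $h:Y_i\to V$ be one of the extremal contractions. Since $X$ is $\QQ$-factorial, $E_i$ supports an effective divisor that is anti-ample over $X$ \cite[Lemma 2.62]{KM98}. So some component $D$ of $E_i$ is negative on the contracted ray, and $\Ex(h)\subset D$. By Lemma \ref{lem centers}, $D\to h(D)$ is acyclic. The abstract blow-up square with center $h(D)$ shows that $h$ is acyclic.

If $h$ has a flip $h^+:Y_{i+1}\to V$, then in the same way $\Ex(h^+)$ lies in a component $D^+$ of $E_{i+1}$. Its image $h^+(D^+)$ is also the image of a component of $E_i$, so it is of klt type by Lemma \ref{lem centers}. By induction, the birational morphism $D^+\to h^+(D^+)$ is acyclic. Hence so is $h^+$. Comparing the $Y_i$ with a common resolution, we find that $f$ is acyclic. Indeed, by Lemma \ref{lem smooth} it suffices that this resolution be weakly equivalent over $X$ to $X$, and each step just considered is a zigzag of weak equivalences over $X$.

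\emph{The general case.} By Lemma \ref{lem fiberwise}, we may fix $x\in X$, shrink $X$ around $x$, and consider only $Y_x$. We may assume that $X$ is affine and that $Z=\overline{\{x\}}$ has codimension $\ge2$. Let $(X,\Delta)$ be klt. We extract a single divisor over $Z$ by the usual tie-breaking; compare \cite[Lemma 1]{Xu14}.

Take a log resolution $\pi:\tilde X\to X$ of $(X,\Delta)$ and of the ideal $I_Z$, with an exceptional divisor $A\ge0$ such that $-A$ is ample. Write $I_Z\mathscr O_{\tilde X}=\mathscr O(-F)$ and $K_{\tilde X}+\tilde\Delta=\pi^*(K_X+\Delta)$. After shrinking $X$, all components of $F$ dominate $Z$. Let $P=F+\epsilon A$, so that $-P$ is ample, and let $c$ be maximal such that all coefficients of $\tilde\Delta+cP$ are $\le1$. For small $\epsilon$, the coefficient $1$ occurs only on components of $F$. After slightly increasing one coefficient of $P$, it occurs on exactly one component $E$. Choose a general effective $H\sim_\QQ-cP$ with small coefficients. Then $cP+H=\pi^*D$ for an effective $D\sim_\QQ0$, and $(X,\Delta+D)$ is lc with $E$ as its only lc place.

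For small $\delta>0$, let $\Theta$ be the sum of $\pi_*^{-1}(\Delta+D)$ and all exceptional divisors with coefficient $1-\delta$. Then $(\tilde X,\Theta)$ is klt and $K_{\tilde X}+\Theta\equiv_XR-\delta E$, where $R\ge0$ is supported exactly on the exceptional divisors other than $E$. Let $g:X'\to X$ be a minimal model. By Lemma \ref{lem negativity}, $R$ is contracted. The divisor $E$ is not contracted, since otherwise the klt pair $(X',\Theta)$ would be crepant to $(X,\Delta+D)$. So $-E$ is $g$-nef, and $g^{-1}(Z)=E$.

The crepant pull-back of $(X,\Delta+D)$ to $X'$ is plt, so $E$ is normal and of klt type. The fiber $E_x=(X'_x)_{\mathrm{red}}$ is normal and geometrically connected, and it is rationally connected by Theorem \ref{thm hm}. By induction, applied over $k(x)$, it is acyclic. Since $X'$ is $\QQ$-factorial, a common resolution of $X'$ and $Y$ is acyclic over both. Hence $Y_x$ is acyclic.
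\end{proof}

\begin{proof}[Proof of Theorem \ref{thm klt}]
By Proposition \ref{prop birational} and induction, we may assume that $X$ and $Y$ are smooth. By Lemma \ref{lem smooth}, we may assume $\dim X<n$. We check each fiber $Y_x$. The generic fiber is acyclic by Lemma \ref{lem smooth}.

For any other $x$, shrink $X$ so that $\overline{\{x\}}$ is smooth, blow it up, and replace $Y$ by a higher smooth model. By Lemma \ref{lem smooth}, it remains to prove that $Y_D\to D$ is acyclic when $D\subset X$ is a divisor and $E=(Y_D)_{\mathrm{red}}$ is snc.

The pair $(Y,E-\epsilon f^*D)$ is klt for small $\epsilon>0$, and $K_Y$ is not pseudo-effective on the generic fiber. So an MMP for $(Y,E)$ over $X$ ends with a dlt pair $(Y',E')$ and a Mori fiber space $h:Y'\to W$. Here $E'$ is the support of $Y'_D$, so $Y'_D\to W_D$ is acyclic by Lemma \ref{lem centers}. The variety $W$ is of klt type and dimension $<n$, and $W\to X$ is an RC-fibration. Thus $W_D\to D$ is acyclic. Finally, a common resolution of $Y$ and $Y'$ is acyclic over both by Proposition \ref{prop birational}. Hence $Y_D\to D$ is acyclic.
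\end{proof}

From now on, Lemma \ref{lem centers} is available in all dimensions.

\subsection{The universal RC-functor}

We do not yet know that RC-functors are excisive, or that $\cR_K$ is. Both facts come from the following proposition.

\begin{proposition}\label{prop kan}
Let $\cC$ be a full subcategory of the category of $S$-schemes whose objects are smooth varieties. Assume that $T'\in\cC$ whenever $T'\to T$ is an RC-fibration with $T'$ smooth and $T\in\cC$. Let $F:\cC\to\cE$ be a functor to a cocomplete $\infty$-category which inverts RC-fibrations. Then the left Kan extension
\[
L(W)=\colim_{(T\to W)\in\cC/W}F(T)
\]
is excisive on $S$-schemes.
\end{proposition}

\begin{proof}
Let $\cB$ be the localization of $\cC$ at the RC-fibrations. Then $F$ is the composite of $\cC\to\cP(\cB)$ with a colimit-preserving functor, and colimits in $\cP(\cB)$ are computed objectwise. So we may assume $\cE=\Spc$.

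Let $|\cdot|:\cP(\cC)\to\Spc$ be the colimit-preserving extension of $F$, so that $L(W)=|h_W|$ for $h_W=\Hom_S(-,W)$. For an RC-square $Q$ as in \eqref{eqn square}, put $P_Q=h_Y\amalg_{h_E}h_Z$, and let $\gamma_Q:|P_Q|\to L(X)$ be the natural map. We prove by induction on $m\ge-2$ that $\gamma_Q$ is $m$-connected for every $Q$. This implies that it is an equivalence. There is nothing to prove for $m=-2$. Assume the claim for $m-1$.

\emph{Step 1: $L$ takes acyclic morphisms to $(m-1)$-connected maps.} Let $Y\to X$ be acyclic. By the induction hypothesis, the functor
\[
\Prj_X\to\tau_{\le m-1}\big(\Spc_{/L(X)}\big),\qquad W\mapsto\tau_{\le m-1}\big(L(W)\to L(X)\big),
\]
is excisive. It therefore takes $Y$ to the terminal object, as required.

\emph{Step 2: reduction to $X\in\cC$.} We have $h_X=\colim_{T\in\cC/X}h_T$, and colimits of presheaves commute with base change. So $\gamma_Q$ is the colimit of the maps $\gamma_{Q_T}$, where $Q_T$ is the base change of $Q$ to $T$. We may therefore assume $X\in\cC$. If $Z=X$, then $P_Q=h_X$ and we are done.

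\emph{Step 3: the case $X\in\cC$ and $Z\ne X$.} Now $Y\setminus E$ is a smooth variety. Let $Y'$ be a resolution of its closure that is an isomorphism over $Y\setminus E$, and let $E'=Y'_Z$. Then $Y'\to X$ is an RC-fibration, so $Y'\in\cC$. Let $Q'$ be the RC-square given by $Y'\to X$ and $Z$. Let $Q''$ be the abstract blow-up square given by $Y'\to Y$ and $E$. The composite
\[
L(Y')\xrightarrow{\ a\ }|P_{Q'}|\xrightarrow{\ b\ }|P_Q|\xrightarrow{\ \gamma_Q\ }L(X)
\]
is the equivalence $F(Y')\to F(X)$.

The map $a$ is a cobase change of $L(E')\to L(Z)$. The morphism $E'\to Z$ is acyclic by Theorem \ref{thm klt} and base change, so $a$ is $(m-1)$-connected by Step 1. Since $P_{Q'}=P_{Q''}\amalg_{h_E}h_Z$, the map $b$ is a cobase change of $\gamma_{Q''}$. It is $(m-1)$-connected by induction. Thus $\gamma_Q$ has an $(m-1)$-connected section, and so it is $m$-connected.
\end{proof}

\begin{corollary}\label{cor excisive}
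\leavevmode
\begin{enumerate}
\item The functor $\cR_K$ is excisive on $K$-schemes.
\item An RC-functor $G$ over $S$ is the left Kan extension of its restriction to $\Sm_S$.
\item The RC-functors over $S$ are exactly the excisive functors on $\Prj_S$ with $G(\emptyset)$ initial.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), work over $K$, with $\cC=\RC_K$ and $F$ the constant functor with value a point. For (2), let $L$ be the Kan extension. Both $L$ and $G$ take abstract blow-up squares to pushouts, and $L\to G$ is an equivalence on $\emptyset$ and on $\Sm_S$. By closed covers, resolution and induction on dimension, it is an equivalence. Part (3) follows from (2), Proposition \ref{prop kan} and Theorem \ref{thm klt}.
\end{proof}

Let $U:\Prj_S\to\cP(\cB_S)$ be the left Kan extension of $\Sm_S\to\cB_S\to\cP(\cB_S)$. By the above, $U$ is an RC-functor over $S$, and every RC-functor over $S$ is the composite of $U$ with a colimit-preserving functor. The next theorem computes $U$. Together with Corollary \ref{cor excisive}(2), it gives Theorem \ref{intro universal}.

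\begin{theorem}\label{thm universal}
Let $T\in\Sm_S$ and $K=k(T)$. Naturally in $W\in\Prj_S$, there is an equivalence
\[
U(W)(T)\simeq\cR_K\big(W\times_S\Spec K\big).
\]
\end{theorem}

\begin{proof}
Call the right side $\Phi(W)$. By Corollary \ref{cor excisive}, both sides are RC-functors over $S$, and it suffices to compare them on $\Sm_S$. There $\Phi$ descends to $\cB_S$, and we must show that it is corepresented by $T$.

For $V\in\RC_K$, let $H^V(W)=\Hom_S(V,W)$. The classifying space of a category of elements is a colimit, so
\[
\Phi=\colim_{V\in\RC_K^{\mathrm{op}}}H^V.
\]
By resolution of singularities, the smooth varieties $\mathcal V$ that are projective over $T$ with generic fiber $V$ form a cofiltered poset. Each $S$-morphism $V\to W$ extends uniquely to all sufficiently high $\mathcal V$. Hence $H^V=\colim_{\mathcal V}\Hom_S(\mathcal V,-)$.

Let $F:\Sm_S\to\Spc$ invert RC-fibrations. Each $\mathcal V\to T$ is an RC-fibration, so restriction along $\Hom_S(T,-)\to H^V$ gives an equivalence
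\[
\Nat(H^V,F)=\lim_{\mathcal V}F(\mathcal V)\xrightarrow{\ \sim\ }F(T),
\]
natural in $V$. The category $\RC_K$ has a terminal object, so it is weakly contractible. Taking the limit over $V$ gives $\Nat(\Phi,F)\simeq F(T)$, naturally in $F$. Such functors $F$ form the full subcategory $\mathrm{Fun}(\cB_S,\Spc)$, so the Yoneda lemma gives $\Phi\simeq\Map_{\cB_S}(T,-)$.
\end{proof}

\begin{corollary}\label{cor detect}
\leavevmode
\begin{enumerate}
\item A morphism $u$ in $\Prj_S$ is a weak equivalence if and only if $U(u)$ is an equivalence. This holds if and only if $u_s$ is a weak equivalence over $k(s)$ for all $s\in S$.
\item Let $Z\subset X$ be closed and let $Y\to X$ be projective and acyclic over $X\setminus Z$. Then $G(Y)\amalg_{G(Y_Z)}G(Z)\simeq G(X)$ for every excisive functor $G$ on $\Prj_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
An excisive functor $G$ becomes an RC-functor when regarded with values in objects under $G(\emptyset)$. It then factors through $U$. So both equivalences and pushouts can be tested on $U$, and (1) follows from Theorem \ref{thm universal}. For (2), evaluate $U$ at $T\in\Sm_X$. If the generic point of $T$ maps to $Z$, then $U(Y_Z)(T)=U(Y)(T)$ and $U(Z)(T)=U(X)(T)$. Otherwise, $U(Y_Z)(T)$ and $U(Z)(T)$ are empty, while $U(Y)(T)$ and $U(X)(T)$ are contractible.
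\end{proof}

\subsection{Proof of the rigidity criterion}

\begin{theorem}[$\Rightarrow$ Theorem \ref{intro main}]\label{thm main}
Each of the conditions \textup{(1)--(3)} of Theorem \ref{intro main}, as well as the finite version of \textup{(3)}, is equivalent to the acyclicity of $f$.
\end{theorem}

\begin{proof}
If $f$ is acyclic, then (1) and (3) hold by base change and Corollary \ref{cor excisive}. Clearly (1) implies (2).

Take $S=X$. For $T\in\Sm_X$, let $x_T\in X(k(T))$ be the image of the generic point. Theorem \ref{thm universal} gives
\[
U(Y)(T)\simeq\cR_{k(T)}(Y_{x_T}),\qquad U(X)(T)\simeq\mathrm{pt}.
\]
Let $\Sigma\subset\Sm_X$ be the finite set of components of projective hyperresolutions of $X$ and $Y$. These arise from iterated abstract blow-up squares, so $U(X)$ and $U(Y)$ are built by finite colimits from the objects $U(T)$ with $T\in\Sigma$. Suppose that (3) holds at $x_T$ for all $T\in\Sigma$. Then $\Map(A,U(f))$ is an equivalence for $A=U(T)$ with $T\in\Sigma$, and hence for $A=U(X)$ and $A=U(Y)$. So $U(f)$ is an equivalence, and $f$ is acyclic by Corollary \ref{cor detect}.

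It remains to deduce from (2) that $U(Y)(T)$ is contractible for every $T\in\Sm_X$. Choose a smooth projective compactification $\overline T$, an integer $r\ge\dim T+2$ and a point $p\in\PP^r(k)$. By the Bertini theorem of \cite{KA79}, a general hypersurface of large degree in $\overline T\times\PP^r$ containing $\overline T\times\{p\}$ is smooth. It is also connected, with ample canonical bundle. Let $T'$ be its part over $T$. Then $T$ is a retract of $T'$ in $\Sm_X$, so $U(Y)(T)$ is a retract of $U(Y)(T')$. We may thus replace $T$ by $T'$ and assume that $T$ is not uniruled.

Let $K=k(T)$, and let $\delta$ be the tautological $K$-point of $T\otimes_kK$. No rational curve over $\bar K$ passes through $\delta$, since it would spread out to a covering family. So a morphism $V\to T\otimes_kK$ with $V\in\RC_K$ either misses $\delta$ or factors through it. Consequently $\delta$ defines a contractible connected component of $\cR_K(T\otimes_kK)$, and the preimage of this component under
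\[
\cR_K(Y_T\otimes_kK)\to\cR_K(T\otimes_kK)
\]
is $\cR_K(Y_{x_T})$. The functor $\cR_K(-\otimes_kK)$ is an RC-functor by Corollary \ref{cor excisive}(1) and Theorem \ref{thm klt}. Also, $T$ is a closed subscheme of some $X\times\PP^m$. By (2), the displayed map is an equivalence. Hence $\cR_K(Y_{x_T})$ is contractible.
\end{proof}

Theorem \ref{intro klt} follows from Theorems \ref{thm klt} and \ref{thm main}. Over $\CC$, one might hope that it suffices to know $G(Y_x)\simeq G(\mathrm{pt})$ for all $G$ and all closed points $x$. This is false.

\begin{example}[{\bf Closed fibers do not suffice}]\label{exmp A5}
The group $A_5$ acts simplicially and without fixed points on a finite contractible simplicial complex $\Lambda$ \cite{FR59}. In the projective space with one coordinate for each vertex, let $P$ be the union of the coordinate subspaces $\PP_\sigma$ for $\sigma\in\Lambda$. To a morphism $V\to P_K$ with $V\in\RC_K$, assign the smallest $\sigma$ such that $\PP_\sigma$ contains the image. This functor is left adjoint to $\sigma\mapsto\PP_\sigma$, so $\cR_K(P_K)\simeq|\Lambda|$ for all $K$. By Theorem \ref{intro main}, $G(P)\simeq G(\mathrm{pt})$ for every RC-functor $G$.

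Let $\tilde C\to C$ be a connected \'etale $A_5$-cover of a complex curve of genus two, and let $Y=(P\times\tilde C)/A_5$. All closed fibers of $Y\to C$ are isomorphic to $P$. Put $K=\CC(C)$, and let $\eta\in C(K)$ be the generic point. A morphism $V\to Y_\eta$ with $V$ geometrically integral would single out an $A_5$-stable simplex, whose barycenter would be fixed. So $\cR_K(Y_\eta)$ is empty. For the RC-functor $G=\cR_K(-\otimes_\CC K)$, the map $G(Y)\to G(C)\simeq C(K)$ therefore misses $\eta$.
\end{example}

\section{Applications}

Throughout this section, $k=\CC$.

\subsection{Pairs with arbitrary singularities}

\begin{theorem}[$\Rightarrow$ Theorem \ref{intro nonklt}]
In either case of Theorem \ref{intro nonklt}, set $P=f(N)$. Then $f$ is acyclic over $X\setminus P$, and $N\to Y_P$ is a weak equivalence over $P$.
\end{theorem}

The MMP used in case (1) is the one applied to dual complexes in \cite{Nak,FS20}. The induction over lc centers in case (2) follows the treatment of rational chains in \cite{FL17,Fuj21}.

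\begin{proof}[Proof in case \textup{(1)}]
\emph{Step 1: perturbation.} By Kodaira's lemma, there is an effective $\QQ$-Cartier divisor $C$ containing $N$ such that $-(K_Y+\Delta+\epsilon C)$ is $f$-ample for small $\epsilon>0$. Fix a log resolution $\pi:Y_0\to Y$ of $(Y,\Delta+C)$. When we add $\epsilon C$ to $\Delta$, the coefficients $\ge1$ of the log pull-back become $>1$, and the others stay $<1$. So $N$ does not change. Theorems \ref{thm fano}(2) and \ref{thm klt} now show that $f$ is acyclic over $X\setminus P$.

Add also a general ample divisor $A\sim_{\QQ,X}-(K_Y+\Delta+\epsilon C)$ with small coefficients, and rename the sum $\Delta$. We obtain
\[
K_{Y_0}+B+E+F-R=\pi^*(K_Y+\Delta)\equiv_X0.
\]
Here $B$, $E$ and $R$ are effective without common components, $\lfloor B\rfloor=0$, $B\ge\pi^*A$, and $R$ is exceptional. The divisor $E$ is reduced, and $F\ge0$ has support $E$.

\emph{Step 2: a dlt model.} For small $\delta>0$, the pair $(Y_0,B+E+\delta(R-F))$ is klt. Its log canonical class is $(1+\delta)(K_{Y_0}+B+E)$ over $Y$. So we can run an MMP over $Y$ for the dlt pair $(Y_0,B+E)$, ending with $\pi_1:Y_1\to Y$ on which $R-F$ is nef. By Lemma \ref{lem negativity}, $R$ is contracted and $E_1$ is a union of fibers of $\pi_1$. The non-klt locus of $(Y_1,B_1+E_1+F_1)$ is $E_1$, so $E_1=\pi_1^{-1}(N)$.

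By Theorem \ref{thm klt}, $\pi_1$ is acyclic over $Y\setminus N$. By Corollary \ref{cor detect}(2), applied to $(Y_1)_P\to Y_P$, it suffices to show that $E_1\to(Y_1)_P$ is a weak equivalence over $P$.

\emph{Step 3: an MMP over $X$.} We have $K_{Y_1}+B_1+E_1\equiv_X-F_1$, and $(Y_1,B_1+E_1-\delta F_1)$ is klt with big boundary. So some MMP over $X$ for the dlt pair $(Y_1,B_1+E_1)$ terminates. Let $h:Y_i\to V$ be one of its extremal contractions; then $F_i$ is $h$-ample. In the square
\[
\begin{tikzcd}
E_i\arrow[r]\arrow[d]&(Y_i)_P\arrow[d]\\
h(E_i)\arrow[r]&V_P
\end{tikzcd}
\]
the left map is acyclic by Lemma \ref{lem centers}, and the right map by Theorems \ref{thm fano}(2) and \ref{thm klt}. So the top map is a weak equivalence over $P$ if and only if the bottom one is.

Suppose $h$ is divisorial. An $h$-ample component of $E_i$ is not contracted, and it meets every positive-dimensional fiber. Hence $h(E_i)=E_{i+1}$, and the bottom map is $E_{i+1}\to(Y_{i+1})_P$.

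Suppose $h$ has a flip $h^+$. Then $-F_{i+1}$ is $h^+$-ample, so $E_{i+1}=(h^+)^{-1}(h(E_i))$ by Lemma \ref{lem negativity}. The morphism $h^+$ is acyclic by Theorem \ref{thm klt}. Hence so are its base changes $E_{i+1}\to h(E_i)$ and $(Y_{i+1})_P\to V_P$.

In both cases, $E_{i+1}$ still has image $P$, and the assertions for $i$ and $i+1$ are equivalent. It remains to treat the last model $Y_r$. If $-F_r$ is nef over $X$, then $E_r$ is the support of $(Y_r)_P$ by Lemma \ref{lem negativity}. If $h:Y_r\to V$ is a Mori fiber space, then $h(E_r)=V$, and the bottom map of the square is an isomorphism.
\end{proof}

\begin{proof}[Proof in case \textup{(2)}]
Form a chain $N=N_0\subset N_1\subset\dots\subset N_r=Y$ by adjoining the lc centers one at a time in order of increasing dimension, and finally $Y$. If $N_{i+1}=N_i\cup W$, then $N_i\cap W=\partial W$ by Theorem \ref{thm subadjunction}. Fix $x\in X$. We claim that for each $i$, one of the following holds:
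\begin{enumerate}
\item[(a)] $(N_i)_x\to(N_{i+1})_x$ is a weak equivalence over $k(x)$; or
\item[(b)] $(N_i)_x$ is empty and $(N_{i+1})_x\to\Spec k(x)$ is acyclic.
\end{enumerate}
Grant this. If $x\in P$, then (a) holds at every step, so $N_x\to Y_x$ is a weak equivalence. If $x\notin P$, the first non-empty $(N_i)_x$ is acyclic, since $\pi_0$ is excisive and so rules out (a) at that step. All later steps satisfy (a), so $Y_x$ is acyclic. Corollary \ref{cor detect}(1) then gives the theorem.

To prove the claim, let $W^\nu\to X'\to X$ be the Stein factorization. By Theorem \ref{thm subadjunction} with $H$ small, case (1) applies to $W^\nu\to X'$, with non-klt locus $M=\nu^{-1}(\partial W)$. Moreover, $W^\nu\to N_{i+1}$ and $N_i$ define an abstract blow-up square with remaining corner $M$.

Suppose every point of $X'$ over $x$ lies in the image of $M$. Then $M_x\to W^\nu_x$ is a weak equivalence by case (1), and the square gives (a).

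Otherwise, take $x'\in X'$ over $x$ outside the image of $M$. Then $\nu$ identifies $W^\nu_{x'}$, up to nilpotents, with a non-empty open and closed part of $(N_{i+1})_x$ disjoint from $(N_i)_x$. But $(N_{i+1})_x$ is geometrically connected, by Theorem \ref{thm fano}(1) or because $f$ is a contraction. So this part is all of $(N_{i+1})_x$, and $k(x')=k(x)$. Since $W^\nu_{x'}$ is acyclic by case (1), we obtain (b).
\end{proof}

\subsection{Zero-cycles}

Let $G$ be an RC-functor over $X$ with values in complexes of $\QQ$-vector spaces. We say that $G$ \emph{commutes with finite quotients} if, whenever a finite group $\Gamma$ acts on an object $W\in\Prj_X$, the maps from coinvariants
\begin{equation}\label{eqn quotient}
H_i\big(G(W)\big)_\Gamma\to H_i\big(G(W/\Gamma)\big)
\end{equation}
are isomorphisms. Recall from \cite{Bur26a,Bur26b} that $RCH_0$ is an RC-functor over $X$, and that $H_0(RCH_0(W))=CH_0(W)$ for all $W$.

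\begin{lemma}\label{lem quotient}
The functor $G=RCH_0(-)_\QQ$ commutes with finite quotients.
\end{lemma}

\begin{proof}
We may assume $W$ reduced. An equivariant resolution of $W$ gives an abstract blow-up square whose quotient by $\Gamma$ is again one, up to nilpotents. Coinvariants are exact over $\QQ$. By induction on dimension and the five lemma, we may therefore assume that $W$ is smooth. The connected components of $W/\Gamma$ are then of klt type. By Theorem \ref{thm klt}, $G(W/\Gamma)$ is the value of $G$ on a resolution, so it is concentrated in degree zero. In degree zero, \eqref{eqn quotient} is an isomorphism by \cite[Example 1.7.6]{Ful98}.
\end{proof}

The proof below combines the argument of Bloch and Srinivas \cite{BS83} with transfers defined through symmetric powers, as in \cite{SV96}.

\begin{proof}[Proof of Theorem \ref{intro chow}]
By Lemma \ref{lem quotient}, it suffices to treat an RC-functor $G$ over $X$ that commutes with finite quotients. In characteristic zero, finite quotients commute with base change. So $G(-\times_XZ)$ is excisive and commutes with finite quotients, and we may assume $Z=X$. Fix $i$ and write $H=H_i\circ G$. We show that $f_*:H(Y)\to H(X)$ is bijective.

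\emph{Step 1: if $T\to V$ is surjective in $\Prj_X$ and $V$ is a variety of klt type, then $H(T)\to H(V)$ is surjective.} Choose a closed point of the generic fiber. Let $M/\CC(V)$ be the Galois closure of its residue field, with group $\Gamma$. The conjugates of the resulting $M$-point give a point of the fiber power of $T$ over $V$ indexed by $\Gamma$. Let $T_0$ be an equivariant resolution of its closure. Then $T_0\to V$ factors through $T$, and $T_0/\Gamma\to V$ is a birational morphism between varieties of klt type. By Theorem \ref{thm klt} and \eqref{eqn quotient},
\begin{equation}\label{eqn galois}
H(T_0)_\Gamma\simeq H(V).
\end{equation}
This proves the claim.

\emph{Step 2: if $T\in\Sm_X$ dominates $X$, then any two $X$-morphisms $p,q:T\to Y$ satisfy $p_*=q_*$.} Let $L=\overline{\CC(T)}$. The fiber $Y_L$ is isomorphic, as an abstract scheme, to a very general fiber of $f$. Indeed, $f$ descends to a morphism $Y_0\to X_0$ over a countable field $k_0$. A very general point embeds $k_0(X_0)$ in $\CC$, and $\CC\cong L$ as extensions of $k_0(X_0)$.

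Thus $p$ and $q$ are rationally equivalent points of $Y_L$. By \cite[Example 1.6.3]{Ful98}, there are points $c_2,\dots,c_m$ of $Y_L$ and a morphism $\PP^1_L\to\mathrm{Sym}^mY_L$ with $0\mapsto p+\sum c_j$ and $\infty\mapsto q+\sum c_j$. By Step 1, we may replace $T$ by a smooth alteration. So we may assume that this morphism is defined over $\CC(T)$, and that the $c_j$ are morphisms $T\to Y$.

Let $Y^m$ be the fiber power over $X$. Our curve extends to a morphism $\phi:\mathcal V\to Y^m/\mathfrak S_m$, where $\mathcal V$ is smooth and projective over $T$ with generic fiber $\PP^1$. On a smooth birational model $T'\to T$, the points $0$ and $\infty$ become $T$-morphisms $s_0,s_\infty:T'\to\mathcal V$. Since $H(\mathcal V)\simeq H(T)$, we have $s_{0*}=s_{\infty*}$. The sum of the projections induces
\[
\tau:H(Y^m/\mathfrak S_m)\simeq H(Y^m)_{\mathfrak S_m}\to H(Y).
\]
The morphism $\phi s_0$ lifts to $(p,c_2,\dots,c_m):T'\to Y^m$, and similarly for $\phi s_\infty$. Hence, on $H(T')\simeq H(T)$,
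\[
p_*+\sum c_{j*}=\tau\phi_*s_{0*}=\tau\phi_*s_{\infty*}=q_*+\sum c_{j*}.
\]

\emph{Step 3: conclusion.} Apply the construction of Step 1 to $f$, obtaining $j:T_0\to Y$. By Step 2, $j_*\gamma_*=j_*$ for all $\gamma\in\Gamma$. By \eqref{eqn galois}, $j_*$ therefore induces a map $\sigma:H(X)\to H(Y)$ with $f_*\sigma=\mathrm{id}$.

Let $T$ be a resolution of a component of $Y\times_XT_0$ that dominates $Y$, with projections $p:T\to Y$ and $r:T\to T_0$. Then $p_*=j_*r_*$ by Step 2, and $p_*$ is surjective by Step 1. So $\sigma$ is surjective, and $f_*$ is its inverse.
\end{proof}

\end{document}
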